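\documentclass[10pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\title{Cone theorem and minimal log discrepancies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14E30; Secondary 14B05, 14J45}
\keywords{cone theorem, lengths of extremal rays, minimal log discrepancies, quasi-log schemes}

\DeclareMathOperator{\NE}{\overline{NE}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\ord}{ord}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{step}{Step}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

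\begin{abstract}
We sharpen the cone theorem for quasi-log schemes by replacing the dimension in the estimate of lengths with a minimal log discrepancy. If $-(K_X+\Delta)$ is relatively ample, then every log canonical point $x$ of a connected positive-dimensional fiber $F$ lies on a rational curve in $F$ of degree at most $1+\mld_x$. If the pair is log canonical along $F$, then the bound improves to $1+\mld_x-\mld_F$. Both bounds are optimal. We also find extremal rational curves with few branches through the points of small minimal log discrepancy.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec1}

The ground field is $\mathbb C$. The first estimate for the degrees of rational curves on Fano manifolds is due to Mori.

\begin{thm}[{\cite{mori}}]\label{thm-mori}
Every point of a smooth Fano variety $X$ lies on a rational curve $C$ with $-K_X\cdot C\leq \dim X+1$.
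\end{thm}

In its generalizations to singular spaces, the number $\dim X$ is usually replaced by the dimension of a fiber or of a stratum. We show that it can be replaced by the minimal log discrepancy at the given point.

We first recall what is known for quasi-log schemes, with the terminology of \cite{fujino}. Let $\varphi_R$ be the contraction of an extremal ray $R$. We call an open qlc stratum $U$ \emph{minimal for $R$} if $\varphi_R$ is not finite on the closure $\overline U$ but is finite on every qlc center strictly contained in $\overline U$. Such a stratum always exists.

\begin{thm}[{\cite[Theorem 1.6 and Remark 1.7]{fujino}}]\label{thm-known}
Let $[X,\omega]$ be a quasi-log scheme which is projective over a scheme $S$. Then
\[
\NE(X/S)=\NE(X/S)_{\omega\geq 0}+\NE(X/S)_{-\infty}+\sum R,
\]
where $R$ runs over the $\omega$-negative extremal rays that are rational and relatively ample at infinity. If $U$ is minimal for $R$, then $R$ is spanned by the closure $C$ of the image of a non-constant morphism $\mathbb A^1\to U$, and $-\omega\cdot C\leq 2\dim U$.
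\end{thm}

The estimate has since been improved twice. Let $F$ be a positive-dimensional connected component of a fiber of $\varphi_R|_{\overline U}$. If $F\not\subset U$, then Fujino and Hashizume obtain $-\omega\cdot C\leq 1$ (see \cite[Theorem 1.9]{fh}). If $F\subset U$, then Fujino, Jovinelly, Lehmann, and Riedl obtain $-\omega\cdot C\leq \dim F'+1$ for any irreducible component $F'$ of $F$ (see \cite[Section 2]{fjlr}), by the optimal bend and break of \cite{jlr}. These two results settle \cite[Conjectures 1.15 and 1.21]{fujino}. The second bound does not take the singularities of $U$ into account, however close they are to being non-klt.

\begin{defn}[Minimal log discrepancies]\label{def-mld}
A \emph{normal pair} $(X,\Delta)$ consists of a normal variety $X$ and an effective $\mathbb R$-divisor $\Delta$ such that $K_X+\Delta$ is $\mathbb R$-Cartier. For a prime divisor $E$ over $X$ we put $A(E)=a(E,X,\Delta)+1$. For a nonempty closed subset $Z\subsetneq X$ we put
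\[
\mld_Z=\mld_Z(X,\Delta)=\inf\{A(E)\mid \text{the center of $E$ is contained in $Z$}\}.
\]
We put $\mld_X=0$. An \emph{mld center of $Z$} is the center $G\subset Z$ of a divisor $E$ with $A(E)=\mld_Z$. We also count $X$ as an mld center of $X$.
\end{defn}

Here is our main result for normal pairs.

\begin{thm}[Lengths and minimal log discrepancies]\label{thm-main}
Let $(X,\Delta)$ be a normal pair and let $\varphi\colon X\to S$ be a projective morphism such that $-(K_X+\Delta)$ is $\varphi$-ample. Let $F$ be a positive-dimensional connected component of a closed fiber and let $x\in F$ be a closed point.
\begin{itemize}
\item[(i)] If $(X,\Delta)$ is log canonical near $x$, then there is a rational curve $C$ with $x\in C\subset F$ and
\[
0<-(K_X+\Delta)\cdot C\leq 1+\mld_x.
\]
\item[(ii)] If $(X,\Delta)$ is log canonical near $F$, then $C$ can be chosen so that
\[
0<-(K_X+\Delta)\cdot C\leq 1+\mld_x-\mld_F.
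\]
\end{itemize}
\end{thm}

In (i), nothing is assumed about the singularities away from $x$. When $x$ is a smooth point outside $\Supp\Delta$, the bound in (i) is Mori's. When $x$ is an lc center, it is the bound of Fujino and Hashizume. Every value in between is attained (see Example \ref{ex1}).

\begin{cor}\label{cor-center}
In Theorem \ref{thm-main} {\em(ii)}, let $G$ be any mld center of $F$. Then $F$ contains a rational curve $C$ with
\[
0<-(K_X+\Delta)\cdot C\leq 1+\dim G.
\]
In particular, if $\mld_F$ is attained at a closed point, then $F$ contains a rational curve of degree at most one.
\end{cor}

The other assertion of Theorem \ref{thm-known}, that the curve has at most one branch outside $U$, also has a counterpart for klt points.

\begin{thm}[Branches through singular points]\label{thm-defect}
Let $(X,\Delta)$, $\varphi$, and $F$ be as in Theorem \ref{thm-main}, and assume that $(X,\Delta)$ is klt near $F$. Let $Z\subset F$ be a nonempty finite set of closed points with $\mld_z<1$ for every $z\in Z$. Then there is a rational curve $C\subset F$ meeting $Z$ whose normalization $\nu\colon\mathbb P^1\to C$ satisfies
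\[
-(K_X+\Delta)\cdot C+\sum_{t\in\nu^{-1}(Z)}\left(1-\mld_{\nu(t)}\right)\leq 2.
\]
\end{thm}

For example, if $\mld_z\leq 1/3$ for every $z\in Z$, then $\nu^{-1}(C\setminus Z)$ is $\mathbb A^1$ or $\mathbb A^1\setminus\{0\}$.

An open qlc stratum carries minimal log discrepancies, which are defined by the canonical bundle formula of \cite{fujino} (see Definition \ref{def-qlog}). With them, Theorem \ref{thm-known} takes the following sharper form.

\begin{thm}[Cone theorem for quasi-log schemes]\label{thm-qlog}
Let $R$ be one of the rays in Theorem \ref{thm-known}. Let $U$ be any open qlc stratum of $[X,\omega]$ and let $F$ be a positive-dimensional connected component of a closed fiber of $\varphi_R|_{\overline U}$.
\begin{itemize}
\item[(i)] Every closed point $x\in F\cap U$ lies on a rational curve $C\subset F$ spanning $R$ with
\[
0<-\omega\cdot C\leq 1+\mld_x.
\]
\item[(ii)] Assume that $F\subset U$. Then for every closed point $x\in F$ there is a non-constant morphism $\mathbb A^1\to U$ through $x$ such that the closure $C$ of its image spans $R$ and
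\[
0<-\omega\cdot C\leq 1+\mld_x-\mld_F.
\]
If $x$ is a general point of an mld center $G$ of $F$, then the right-hand side is at most $1+\dim G$.
\item[(iii)] Assume that $F\subset U$. Then Theorem \ref{thm-defect} holds with $\omega$ in place of $K_X+\Delta$.
\end{itemize}
\end{thm}

Thus, for a minimal stratum, the length of $R$ is at most one if $F\not\subset U$ by \cite{fh}, and at most $1+\dim G$ otherwise.

We outline the proof of Theorem \ref{thm-main} (ii). We study holomorphic discs in the affine cone over $X$ which meet a divisor computing $\mld_x$ transversally at the origin. With a suitable normalization, such discs form a family of codimension at most $\mld_x$. The condition that the origin goes to the vertex of the cone is a single equation, and a rational curve through $x$ breaks off when it holds. On the other hand, the codimension of the limit discs is at least $\mld_F$ plus the degree of that curve. The main difficulty is to show that the equation has a solution in the closure of a family of discs avoiding all further divisors of positive discrepancy. We produce such a solution on a relative minimal model of the cone.

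This step rests on the theorem, proved in a recent preprint of Xu \cite{xu}, that the smooth locus of a klt Fano variety contains a free rational curve. The idea of cancelling intersections with exceptional divisors along a minimal model program comes from \cite{xu} and \cite{ct}, and Proposition \ref{prop-release} is a local version of it. Our finite-dimensional spaces of discs are modeled on \cite{drinfeld}, and the relation between codimensions and log discrepancies is that of \cite{emy}. For (i) we break off many curves at once, as in \cite{jlr}. Minimal log discrepancies have been related to spaces of curves in \cite{mclean} and \cite{lz}. Shokurov \cite{shokurov} proposed a different inequality, which bounds the length by the dimension of the fiber plus one minus the minimal log discrepancy of the exceptional locus. There a small minimal log discrepancy weakens the bound, whereas here a small $\mld_x$ forces a short curve. Theorem \ref{thm-defect} is much easier and follows from the subadjunction in \cite{fujino}.

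We do not know whether the curve in Corollary \ref{cor-center} can be taken inside $G$ when $\dim G>0$, or whether the curve in Theorem \ref{thm-defect} can be made to pass through a prescribed point of $Z$.

Section \ref{sec2} contains a patching lemma for discs. Section \ref{sec3} moves discs into the smooth locus of a klt variety. Section \ref{sec4} constructs discs in affine cones and counts their parameters. The three theorems are proved in Sections \ref{sec5}, \ref{sec6}, and \ref{sec7}. Section \ref{sec8} shows that the bounds are sharp.

\section{Preliminaries}\label{sec2}

A \emph{disc} in a variety $V$ is a holomorphic map $f$ to $V$ from a neighborhood of a closed disc $\mathbb D\subset\mathbb C$ centered at $0$. The coordinate on $\mathbb D$ is $t$, and convergence of discs means uniform convergence on $\mathbb D$. If a proper birational morphism $V'\to V$ is an isomorphism over some point of $f(\mathbb D)$, then $f$ lifts uniquely to $V'$. We denote the lift by $f$ as well. Convergence in $V$ does not imply convergence in $V'$.

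Let $D$ be an $\mathbb R$-Cartier divisor whose support does not meet $f(\partial\mathbb D)$. We write $D\cdot f$ for the degree of $f^*D$ on $\mathbb D$. By the argument principle, $D\cdot f$ does not change under small perturbations of $f$.

\begin{lem}[Patching]\label{lem-patch}
Let $V\subset\mathbb C^M$ be a normal affine variety of dimension $N$, let $g$ be a regular function on $V$, and let $\pi\colon V\to\mathbb C^N$ be a morphism which is \'etale on $\{g\neq0\}$. Then there is an integer $l$ with the following property.

Let $f$ be a disc in $V$ such that $g\circ f$ has $\rho$ zeros counted with multiplicities, none of them on $\partial\mathbb D$. Assume that, on a neighborhood of each zero $t_i$, the map $f$ is the uniform limit of holomorphic maps $f_{i,k}$ to $V$. Then $f$ is the limit of discs $f_k$ such that, for large $k$,
\begin{itemize}
\item[(a)] $\pi\circ f_k-\pi\circ f$ is a polynomial map of degree less than $l\rho$, and
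\item[(b)] $f_k=f_{i,k}+(g\circ f_{i,k})^3\psi_{i,k}$ on a fixed neighborhood of $t_i$, where $\psi_{i,k}$ is holomorphic and tends to zero.
\end{itemize}
\end{lem}

\begin{proof}
Cover $\{g\ne0\}$ by finitely many principal open sets $\{h_\alpha\neq 0\}$ on which $V$ is cut out by $M-N$ equations whose Jacobian together with $\pi$ is invertible. A power of $g$ lies in the ideal $(h_\alpha)$. By the quantitative inverse function theorem, there is therefore an integer $l_0$ with the following property. For $v$ in a compact subset of $V$ with $g(v)\neq0$, the local inverse of $\pi$ at $v$ is defined on the ball of radius $c|g(v)|^{l_0}$ and has Lipschitz constant at most $c^{-1}|g(v)|^{-l_0}$, where $c>0$ depends only on the compact set.

Put $l=l_0+3$. The local inverse sends $\pi(v)+g(v)^lw$ to $v+g(v)^3\Psi(v,w)$, where $\|\Psi(v,w)\|\leq c^{-1}\|w\|$. Since $V$ is normal, $\Psi$ extends holomorphically to a neighborhood of $V\times\{0\}$ in $V\times\mathbb C^N$.

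Let $p_k$ be the polynomial map of degree less than $l\rho$ which is congruent to $\pi\circ f_{i,k}-\pi\circ f$ modulo $(g\circ f_{i,k})^l$ near $t_i$ for every $i$. The integral formula for Hermite interpolation shows that $p_k\to0$. By the maximum principle,
\[
w_{i,k}=(\pi\circ f+p_k-\pi\circ f_{i,k})/(g\circ f_{i,k})^l
\]
tends to zero on a small disc around $t_i$. On this disc we define $f_k$ by (b) with $\psi_{i,k}=\Psi(f_{i,k},w_{i,k})$. Away from the $t_i$, we let $f_k$ be the unique lift of $\pi\circ f+p_k$ close to $f$. The two definitions agree on annuli around the $t_i$ by uniqueness.
\end{proof}

\begin{rem}\label{rem-patch}
By (b), the zeros of $g\circ f_k$ are exactly those of the $g\circ f_{i,k}$, and $f_k=f_{i,k}$ at these points. Let $V'\to V$ be the blow-up of an ideal containing $g$. Then the lifts of $f_k$ and $f_{i,k}$ to $V'$ are congruent modulo $(g\circ f_{i,k})^2$. Hence they have the same $1$-jets at these points.
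\end{rem}

\section{On discs in klt varieties}\label{sec3}

We use the following theorem.

\begin{thm}[{\cite[Theorem 1.1]{xu}}]\label{thm-xu}
The smooth locus of a positive-dimensional klt Fano variety contains a free rational curve.
\end{thm}

Recall that a general deformation of a free rational curve avoids any given closed subset of codimension at least two. We need an orbifold form of Theorem \ref{thm-xu}; compare \cite{ct}.

\begin{lem}\label{lem-orb}
Let $(V,B)$ be a positive-dimensional projective klt pair such that $-(K_V+B)$ is ample and $B=\sum(1-1/m_i)B_i$ with positive integers $m_i$. Let $\Sigma\supset\Sing V$ be a closed subset of codimension at least two. Then through a general point of $V$ there is a non-constant morphism $h\colon\mathbb P^1\to V\setminus\Sigma$ such that $h^*B_i$ is divisible by $m_i$ for every $i$.
\end{lem}

\begin{proof}
We replace $V$ with a small $\mathbb Q$-factorialization, so that $-(K_V+B)$ is nef and big. Take a Cartier divisor $L_0$ such that $L=L_0+\sum\frac1{m_i}B_i$ is ample. There are a $\mathbb Q$-divisor $B'\geq0$ and $\delta>0$ such that $(V,B+B')$ is klt and $-(K_V+B+B')\sim_{\mathbb Q}\delta L$. Consider the projective orbifold cone
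\[
P=\Proj\Bigl(\bigoplus_{k\geq0}H^0(V,\lfloor kL\rfloor)\Bigr)[w],\qquad \deg w=1,
\]
with vertex $o$ and divisor at infinity $V_\infty$. Let $B'_P$ be the cone over $B'$. By the standard formulas for such cones (see \cite{kollar-seifert}), $(P,B'_P)$ is klt and $-(K_P+B'_P)\sim_{\mathbb Q}(1+\delta)V_\infty$ is ample. The projection $P\setminus\{o\}\to V$ is affine and equidimensional, and the pull-back of $B_i$ has multiplicity $m_i$.

By \cite{bchm}, a minimal model program for the canonical divisor of a small $\mathbb Q$-factorialization of $P$ ends with a Mori fiber space $P'$. Theorem \ref{thm-xu}, applied to a general fiber, gives a free rational curve in the smooth locus of $P'$. The map $P'\dashrightarrow P$ is an open immersion outside a subset of codimension at least two. So the smooth locus of $P$ contains a free rational curve. Its general deformations avoid $o$ and the inverse image of $\Sigma$, and their projections to $V$ are as required.
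\end{proof}

\begin{prop}\label{prop-release}
Let $V$ be a quasi-projective $\mathbb Q$-factorial klt variety and let $\Sigma\supset\Sing V$ be a closed subset of codimension at least two. Let $E$ be a prime divisor on a resolution of $V$. Then there are a positive integer $m_E$ and a dense open subset $E^\circ\subset E$ with the following property.

Let $\gamma$ be a disc with $\gamma(0)\in E^\circ$ such that $\ord_0\gamma^*E$ is a positive multiple of $m_E$. Then, after shrinking $\mathbb D$, the disc $\gamma$ is a limit in $V$ of discs in $V\setminus\Sigma$.
\end{prop}

\begin{proof}
The assertion depends only on the valuation defined by $E$, and it is clear if $E$ is not exceptional over $V$.
\setcounter{step}{0}
\begin{step}
Take a log resolution $W_0\to V$ whose reduced exceptional divisor $D_0$ contains $E$. Over $V$, the divisor $K_{W_0}+D_0$ is $\mathbb Q$-linearly equivalent to $D'_0=\sum A(E_k)E_k$, where $E_k$ runs over the components of $D_0$ and all $A(E_k)$ are positive. For $0<\eta\ll1$, the pair $(W_0,D_0-\eta D'_0)$ is klt, and its log canonical divisor is a positive multiple of $D'_0$ over $V$. By \cite{bchm} and the negativity lemma, some $(K_{W_0}+D_0)$-minimal model program over $V$ terminates and contracts every $E_k$.

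We argue by descending induction on the step at which $E$ is contracted. Let $\psi\colon W\to W'$ be that step and let $E+D$ be the strict transform of $D_0$ on $W$. Then $(W,E+D)$ is $\mathbb Q$-factorial and dlt, and both $-E$ and $-(K_W+E+D)$ are $\psi$-ample. By induction, the proposition holds for the components $E_k$ of $D$. Let $m'$ be a sufficiently large common multiple of the $m_{E_k}$.

There is a closed subset $\Sigma_W\subset W$ of codimension at least two such that every point of $W\setminus(E\cup\Sigma_W)$ either maps to $V\setminus\Sigma$ or belongs to some $E_k^\circ$. We may assume that no component of $\Sigma_W$ lies in $E$. Then $\Sigma_W\cap E$ has codimension at least two in $E$.
\end{step}
\begin{step}
We use the structure of dlt pairs in codimension two (see \cite{kollar-sing}). Remove from $W$ a closed subset which contains $\Sigma_W$ and meets $E$ in codimension at least two in $E$. For a suitable such subset, what remains has only cyclic quotient singularities, and $E+D$ has normal crossings on the associated smooth Deligne--Mumford stack. Let $\mathcal W$ be obtained from this stack by taking $m'$-th roots of the components of $D$, and let $\mathcal E\subset\mathcal W$ be the smooth divisor over $E$. Then $\mathcal E$ is the root stack of an open subset of $E$ determined by the divisor $B=\sum(1-1/m_i)B_i$ in the adjunction formula
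\[
\left(K_W+E+(1-1/m')D\right)|_E=K_E+B.
\]
The pair $(E,B)$ is klt, and $-(K_E+B)$ is $\psi$-ample because $m'$ is large.

By Lemma \ref{lem-orb} applied to the general fibers of $E\to\psi(E)$, there is a dominant family of non-constant maps $h\colon\mathbb P^1\to\mathcal E$ contracted by $\psi$. By generic smoothness, $h^*T_{\mathcal E}$ is globally generated for a general member. We put $m_E=-\deg h^*\mathcal O(\mathcal E)>0$. Let $E^\circ$ be a dense open subset of $E\setminus(D\cup\Sing W)$ covered by such members.
\end{step}
\begin{step}
Let $\gamma$ be as in the statement and put $m=\ord_0\gamma^*E$. After composing with a finite map $\mathbb P^1\to\mathbb P^1$, we have a map $h$ through $\gamma(0)$ such that $h^*T_{\mathcal E}$ is globally generated and $\deg h^*\mathcal O(\mathcal E)=-m$. Let $\mathcal W'\to\mathcal W$ be the $m$-th root stack along $\mathcal E$, with reduced divisor $\mathcal E'$. Both $\gamma$ and $h$ lift to $\mathcal W'$. The lift of $\gamma$ is transversal to $\mathcal E'$, and $h^*\mathcal O(\mathcal E')\simeq\mathcal O(-1)$. Hence $H^1(\mathbb P^1,h^*T_{\mathcal W'})=0$.

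Let $\mathcal U$ be the blow-up of $\Spec\mathbb C\{t,\varepsilon\}$ at the origin. Its fiber $\{\varepsilon=0\}$ is the nodal union of $\Spec\mathbb C\{t\}$ and $\mathbb P^1$, and $\gamma$ and $h$ define a map from this fiber to $\mathcal W'$. The first component is affine, so the pull-back of $T_{\mathcal W'}$ to the fiber has no $H^1$. The map therefore extends to all orders in $\varepsilon$. By Grothendieck's existence theorem and Artin approximation, it extends to a morphism $\Phi\colon\mathcal U\to\mathcal W'$.

The effective divisor $\Phi^*\mathcal E'$ has degree $-1$ on the exceptional curve and meets the other component of the fiber transversally. So it is equal to the exceptional curve. Consequently, for small $\varepsilon\neq0$, the disc $\Phi(\,\cdot\,,\varepsilon)$ avoids $E\cup\Sigma_W$ and meets each $E_k$ with orders divisible by $m'$. These discs converge to $\gamma$ in $V$, because $h$ is contracted in $V$. We may assume that they lie in an affine open subset of $V$.

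By induction, near each point where $\Phi(\,\cdot\,,\varepsilon)$ meets $\Sigma$, it is a limit of discs in $V\setminus\Sigma$. We apply Lemma \ref{lem-patch} with a function $g$ vanishing on $\Sigma$, using the constant sequence at the other zeros of $g$. By Remark \ref{rem-patch}, the whole disc $\Phi(\,\cdot\,,\varepsilon)$ is a limit of discs in $V\setminus\Sigma$. Hence so is $\gamma$.\qedhere
\end{step}
\end{proof}

\section{On discs in affine cones}\label{sec4}

\subsection{Setting}\label{subsec-setting}
Let $(X,\Delta)$ be an $n$-dimensional normal pair and let $\varphi\colon X\to S$ be a projective morphism to an affine variety with $\varphi_*\mathcal O_X=\mathcal O_S$. We assume that
\[
K_X+\Delta\sim_{\mathbb R}-rH,\qquad r>0,
\]
where $H$ is a very ample Cartier divisor whose section ring is generated over $\mathcal O(S)$ by elements $\xi=(\xi_0,\ldots,\xi_M)$ of degree one. Let $F=\varphi^{-1}(s)$ be a positive-dimensional fiber and let $x\in F$ be a closed point near which $(X,\Delta)$ is log canonical. We fix a divisor $E$ with center $x$ such that
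\[
a:=A(E)=\mld_x.
\]

By \cite[Theorem 3.9]{fujino}, there is a dlt blow-up $X_1\to X$. This means that $X_1$ is $\mathbb Q$-factorial, the crepant pull-back $\Delta_1$ is effective, and $(X_1,\Delta'_1)$ is dlt, where $\Delta_1'$ is obtained from $\Delta_1$ by lowering the coefficients greater than one to one. We take a log resolution $Y\to X$ dominating $X_1$, with a simple normal crossing divisor $\sum E_i$ containing $E$, the exceptional locus, and the strict transform of $\Delta$. If $F\neq X$, we require the inverse image of $F$ to be a union of some $E_i$. The crepant pull-back of $\Delta$ is $\Delta_Y=\sum(1-A(E_i))E_i$.

Let $L_X$, $L_{X_1}$, and $L_Y$ be the total spaces of $\mathcal O_X(-H)$ and of its pull-backs. We write $O$ for their zero sections, and we use the same symbol for a divisor and its pull-back to the total space. We have $O\sim-H$ and
\begin{equation}\label{eq-can}
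K_{L_Y}+O+\Delta_Y\sim_{\mathbb R}rO.
\end{equation}
We put
\[
\widehat X=\Spec\bigoplus_{k\geq0}H^0(X,kH).
\]
The projective birational morphism $L_X\to\widehat X$ maps $O$ onto $S=\{\xi=0\}$ and is an isomorphism elsewhere. Multiplication of a disc in $\widehat X$ by a function refers to the scaling of $\xi$.

Let $\pi\colon\widehat X\to\mathbb C^{n+1}$ be a morphism and let $g$ be a regular function on $\widehat X$. We say that $(\pi,g)$ is \emph{admissible} if $\pi$ is \'etale on $\{g\neq0\}$, $g$ vanishes on every $E_i$, and $g$ belongs both to the ideal $(\xi)$ and to an ideal whose blow-up is $L_Y$. For every point of $L_Y$ outside $O+\sum E_i$, there is an admissible pair such that $g$ does not vanish at that point.

\begin{defn}[Good discs]\label{def-good}
Let $T$ be a nonempty finite set of interior points of $\mathbb D$. A disc in $\widehat X\setminus S$ is \emph{$T$-good} if it has a lift to $L_Y$ with the following properties. At every point of $T$, it meets $E$ transversally and meets no other $E_i$. Outside $T$, it meets no $E_i$ with $A(E_i)>1$.
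\end{defn}

By Remark \ref{rem-patch}, patching with an admissible pair preserves these conditions.

\subsection{Good discs which approach the vertex}
Take a point $y\in E\subset Y$ on no other $E_i$. Choose local coordinates $(z_1,\ldots,z_n)$ at $y$ with $E=\{z_1=0\}$, and a fiber coordinate $\lambda$ on $L_Y$.

\begin{prop}\label{prop-exist}
There are a rational number $\theta>0$ and a positive integer $m_0$ with $\theta m_0\in\mathbb Z$ such that the following holds. Let $m$ be a positive multiple of $m_0$ and put $d=\theta m$. Let $c_1,\ldots,c_j$ be distinct nonzero complex numbers, where $j\geq1$, and let $(\kappa_1,\ldots,\kappa_n)\in\mathbb C^n$ be general. On a small disc $\mathbb D$, define $f_\varepsilon$ in the coordinates $(z_1,\ldots,z_n,\lambda)$ by
\[
f_\varepsilon(t)=\Bigl(\kappa_1t^m\prod_{i=1}^j(t-\varepsilon c_i),\ \kappa_2t^m,\ \ldots,\ \kappa_nt^m,\ t^d\Bigr).
\]
Then, for every sufficiently small $\varepsilon\neq0$, the disc $f_\varepsilon$ is a limit in $\widehat X$ of $\{\varepsilon c_1,\ldots,\varepsilon c_j\}$-good discs.
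\end{prop}

\begin{proof}
Let $G_1$ be the exceptional divisor of the blow-up of $L_Y$ at the point $(y,0)$.
\setcounter{step}{0}
\begin{step}\label{step-model}
On $L_{X_1}$ we put $\Theta=O+\Delta_1$ and $\Theta'=O+\Delta_1'$. For $0<\eta<1$, the pair $(L_{X_1},(1-\eta)\Theta')$ is $\mathbb Q$-factorial and klt. By \cite{bchm}, it has a minimal model $(V,(1-\eta)\Theta'_V)$ over $\widehat X$. Pulling back to a common resolution, we put
\[
N=(K_{L_X}+O+\Delta)-(K_V+(1-\eta)\Theta'_V).
\]
Then $N$ is effective, $rO-N$ is nef over $\widehat X$, and the push-forward of $N$ to $V$ is that of $\Theta-(1-\eta)\Theta'$.

We claim that $\ord_{G_1}N\geq c$ for a constant $c>0$ independent of $\eta$. Fix a resolution of $L_Y$ on which the fiber over $s\in\widehat X$ is a divisor $\sum G_i$ containing $G_1$. This fiber is connected. Let $C_i$ be a general complete intersection curve in $G_i$ and put $n_i=\ord_{G_i}N$. The push-forward of $rO-N$ to this resolution is a limit of relatively movable divisors, so it has nonnegative degree on $C_i$. Therefore
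\[
n_i(-G_i\cdot C_i)\geq rH\cdot C_i+\sum_{k\neq i}n_k\,G_k\cdot C_i.
\]
All terms on the right are nonnegative. Since $\dim F>0$, we have $H\cdot C_i>0$ for some $i$, which bounds this $n_i$ from below. A positive lower bound for $n_k$ gives one for $n_i$ whenever $G_i$ meets $G_k$. The claim follows from connectedness.

Take an effective Cartier divisor $\Lambda$ on $L_X$ whose pull-back to $L_{X_1}$ is at least $\Theta$. We fix $\eta$ such that
\begin{equation}\label{eq-eta}
\eta\ord_{G_1}\Lambda<c.
\end{equation}
\end{step}
\begin{step}\label{step-theta}
The birational contraction $L_Y\dashrightarrow V$ contracts every $E_i$ with $A(E_i)>1$. So there is a closed subset $\Sigma\subset V$ of codimension at least two such that $V\setminus\Sigma$ is identified with an open subset of $L_Y$ disjoint from these $E_i$. Apply Proposition \ref{prop-release} to $V$, $\Sigma$, and $G_1$. Let $O_V$ be the push-forward of $O$ to $V$ and put
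\[
\theta=1-\ord_{G_1}O_V.
\]
Let $m_0$ be a multiple of $m_{G_1}$ with $\theta m_0\in\mathbb Z$.

Let $\gamma$ be a small disc meeting $G_1$ at a general point with order $m$, where $m_0$ divides $m$. Then $\gamma$ is the limit in $V$ of discs $h_k$ in $V\setminus\Sigma$. For large $k$, we have
\[
b:=O\cdot h_k=O_V\cdot h_k=O_V\cdot\gamma=(1-\theta)m.
\]
Let $Q_k$ be the monic polynomial of degree $b$ defining $h_k^*O$. Then $Q_k\to t^b$, and $h_k/Q_k$ is a disc in $\widehat X\setminus S$. By the maximum principle, $h_k/Q_k$ converges in $\widehat X$ to $\gamma/t^b$. In particular, $b\leq m$.

Suppose that $b=m$. Then $\gamma/t^b$ avoids $S$, so $h_k=Q_k\cdot(h_k/Q_k)$ converges to $\gamma$ in $L_X$ as well as in $V$. The divisor $N$ is the difference of the pull-backs of $\mathbb R$-Cartier divisors on $L_X$ and on $V$. Hence $N\cdot h_k=N\cdot\gamma\geq mc$ for large $k$. On the other hand, $h_k$ lies over a small neighborhood of $x$, over which $\Theta=\Theta'$. Thus
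\[
N\cdot h_k=\eta\,\Theta\cdot h_k\leq\eta\,\Lambda\cdot h_k=\eta\,\Lambda\cdot\gamma=\eta m\ord_{G_1}\Lambda.
\]
This contradicts \eqref{eq-eta}. Therefore $b<m$, that is, $\theta>0$.
\end{step}
\begin{step}
Let $\gamma=t^{m-d}f_\varepsilon$, so that its last coordinate is $t^m$. For general $\kappa$ and small $\varepsilon\neq0$, this disc meets $G_1$ at $t=0$ with order $m$ at a general point. Apart from $t=0$, it meets $O+\sum E_i$ only at the points $\varepsilon c_i$, where it is transversal to $E$.

We apply Lemma \ref{lem-patch} with an admissible pair. Near $0$ we use the discs $h_k$ of Step \ref{step-theta}, and near the other zeros of $g\circ\gamma$ we use $\gamma$ itself. We then divide the resulting discs by $Q_k$. The quotients are $\{\varepsilon c_i\}$-good by Remark \ref{rem-patch}, and they converge to $\gamma/t^{m-d}=f_\varepsilon$.\qedhere
\end{step}
\end{proof}

\subsection{Counting parameters}\label{subsec-count}
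Fix an admissible pair $(\pi,g)$. Let $J$ be the ramification divisor of $L_Y\to\mathbb C^{n+1}$, which is an effective canonical divisor. By \eqref{eq-can}, the divisor
\[
\mathcal D=J+(1-r)O+\Delta_Y
\]
is $\mathbb R$-linearly trivial. It is supported on $\{g=0\}$, so it is a real combination of divisors of units on $\{g\neq0\}$. Thus $\mathcal D\cdot f$ is a combination of winding numbers along $\partial\mathbb D$. It is locally constant on the space of discs in $\widehat X$ whose boundaries avoid $\{g=0\}$.

Let $f$ be a disc in $\widehat X$ such that $g\circ f$ vanishes only at $0$, with order $\rho$. We put $\delta=\mathcal D\cdot f$. Let $P$ be the vector space of polynomial maps $\mathbb C\to\mathbb C^{n+1}$ of degree less than $l\rho$. Here $l$ is as in Lemma \ref{lem-patch}, and is so large that $J+O+\sum E_i\leq l\operatorname{div}(g)$ on $L_Y$.

For small $p\in P$, the map $\pi\circ f+p$ has a unique lift to $\widehat X$ close to $f$ on a neighborhood of $\partial\mathbb D$. This lift depends holomorphically on $p$. It extends over $\mathbb D$ if and only if its negative Laurent coefficients vanish. These equations define an analytic germ $\mathcal M\subset P$ at $0$ and a holomorphic family of discs $f_p$ for $p\in\mathcal M$. Each $g\circ f_p$ has $\rho$ zeros, and $\mathcal D\cdot f_p=\delta$.

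\begin{rem}\label{rem-constr}
The set of $p$ for which $f_p$ is $\{0\}$-good is a finite union of differences of analytic germs. The same holds for the set of $(\varepsilon,p)$ with $\varepsilon\neq0$ for which $f_p$ is $\{\varepsilon c_i\}$-good.

Indeed, consider an irreducible analytic germ of parameters. Outside a proper analytic subset, the lifts to $L_Y$ form a holomorphic family, and the points of the divisors $f_p^*O$ and $f_p^*E_i$ have constant multiplicities and constant incidences with one another and with the marked points. On this complement either all discs are good or none is. We conclude by Noetherian induction.
\end{rem}

\begin{lem}\label{lem-count}
The following assertions hold.
\begin{itemize}
\item[(a)] Assume that $f_p$ is $T$-good and that $T$ has $j$ elements. Then the set of $p'\in\mathcal M$ such that $f_{p'}$ is $T$-good contains an analytic germ at $p$ of codimension at most $\delta+ja$ in $P$.
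\item[(b)] Let $\mathcal N\to\mathcal M$ be a holomorphic map from a connected manifold such that $g\circ f_p$ vanishes only at $0$ for every $p$ in its image. At a general point of $\mathcal N$, with image $p$, the rank of $\mathcal N\to P$ is at most
\[
\dim P-\delta-r\,O\cdot f_p-\sum_iA(E_i)\,E_i\cdot f_p.
\]
\end{itemize}
\end{lem}

\begin{proof}
(a) Consider the maps $\mathbb D\to L_Y$ near $f_p$ which are continuous on $\mathbb D$ and holomorphic inside. They form a Banach manifold, whose tangent space at $f_p$ consists of the sections of $f_p^*T_{L_Y}$. The derivative of composition with $\pi$ is given by a square matrix whose determinant defines $f_p^*J$. So it is injective, and its image has codimension $J\cdot f_p$. Hence this manifold is locally embedded with codimension $J\cdot f_p$ in the Banach space of maps to $\mathbb C^{n+1}$.

We intersect it with $\pi\circ f+P$ and impose the $j$ equations saying that $T$ is mapped to $E$. The resulting discs near $f_p$ are $T$-good, and they form an analytic germ of codimension at most $J\cdot f_p+j$ in $P$. Since $f_p$ is $T$-good, we have $O\cdot f_p=0$ and $\Delta_Y\cdot f_p\geq j(1-a)$. Therefore $J\cdot f_p+j\leq\delta+ja$.

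(b) Near a general point of $\mathcal N$, the family lifts holomorphically to $L_Y$, and each component of $O+\sum E_i$ pulls back to a multiple of $\{t=0\}$. So the derivatives of the family along $\mathcal N$ are sections of $f_p^*T_{L_Y}(-\log(O+\sum E_i))$. Under $d\pi$, the stalk of this sheaf at $0$ maps to a submodule of $\mathbb C\{t\}^{n+1}$ of colength
\[
\Bigl(J+O+\sum E_i\Bigr)\cdot f_p=\delta+r\,O\cdot f_p+\sum_iA(E_i)\,E_i\cdot f_p.
\]
This colength is at most $l\rho$. Hence the submodule contains $t^{l\rho}\mathbb C\{t\}^{n+1}$, and $P$ surjects onto the quotient. The image of the differential of $\mathcal N\to P$ lies in the kernel of this surjection.
\end{proof}

\section{Proof of Theorem \ref{thm-main}}\label{sec5}

We first reduce the theorem to the setting of Subsection \ref{subsec-setting}. By taking the Stein factorization and shrinking, we may assume that $S$ is affine, $\varphi_*\mathcal O_X=\mathcal O_S$, and $F$ is a fiber. Write
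\[
-(K_X+\Delta)\sim_{\mathbb R}rH+\Delta',
\]
where $r$ and $H$ are as in Subsection \ref{subsec-setting} and $\Delta'$ is an arbitrarily small ample $\mathbb R$-divisor. We choose $\Delta'$ to be a combination of general very ample divisors with small positive coefficients. Adding it to $\Delta$ changes neither the log canonical locus nor the minimal log discrepancies in the statement. The curves of bounded degree in $F$ have finitely many numerical classes. So it is enough to prove the theorem for the pairs $(X,\Delta+\Delta')$ and to let $\Delta'$ tend to zero.

From now on we use the notation of Section \ref{sec4}. We may assume that $\xi_0$ does not vanish at $x$. Let $\widehat x\subset\widehat X$ be the line over $x$. It has coordinate $\xi_0$, and its origin is $s$.

\begin{proof}[Proof of Theorem \ref{thm-main} (ii)]
Apply Proposition \ref{prop-exist} with $j=1$, translate $t$ by $\varepsilon c_1$, and let $\varepsilon\to0$. We obtain a limit of $\{0\}$-good discs which sends $0$ to $s$ and is not contained in the image of $O+\sum E_i$. Fix an admissible pair $(\pi,g)$ such that $g$ does not vanish identically on this limit.
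\setcounter{step}{0}
\begin{step}
Consider all discs $f$, of any radius, which are limits of $\{0\}$-good discs and satisfy $f(0)=s$ and $g\circ f\not\equiv0$. Choose one for which $\rho=\ord_0(g\circ f)$ is minimal. After shrinking $\mathbb D$, the origin is the only zero of $g\circ f$. We form $\mathcal M\subset P$ as in Subsection \ref{subsec-count}.

By Lemma \ref{lem-patch} and Remark \ref{rem-patch}, the point $0$ lies in the closure of the set of $p\in\mathcal M$ such that $f_p$ is $\{0\}$-good. Let $\mathcal M_1$ be an irreducible component of this closure. By Remark \ref{rem-constr} and Lemma \ref{lem-count} (a), the codimension of $\mathcal M_1$ in $P$ is at most $\delta+a$.

We have $f_p(0)\in\widehat x$ for all $p\in\mathcal M_1$. So the condition $f_p(0)=s$ is the single equation $\xi_0(f_p(0))=0$, and it holds at $p=0$. Let $\mathcal M_2$ be an irreducible component of its zero locus in $\mathcal M_1$. Then the codimension of $\mathcal M_2$ in $P$ is at most $\delta+a+1$.
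\end{step}
\begin{step}
For $p\in\mathcal M_2$, the disc $f_p$ is a limit of $\{0\}$-good discs with $f_p(0)=s$. By the minimality of $\rho$, all $\rho$ zeros of $g\circ f_p$ lie at the origin. For general $p\in\mathcal M_2$, Lemma \ref{lem-count} (b) now gives
\[
r\,O\cdot f_p+\sum_iA(E_i)\,E_i\cdot f_p\leq a+1.
\]
The lift of $f_p$ to $L_Y$ sends $0$ to a point over $F$. Every $E_i$ through this point has $A(E_i)\geq0$, because $(X,\Delta)$ is log canonical near $F$. If $F\neq X$, then one of these $E_i$ has its center in $F$. In either case,
\begin{equation}\label{eq-final}
r\,O\cdot f_p\leq 1+a-\mld_F.
\end{equation}
\end{step}
\begin{step}\label{step-tree}
Choose a holomorphic arc $p(\tau)$ in $\mathcal M_1$ such that $p(0)=p$ and $f_{p(\tau)}$ is $\{0\}$-good for $\tau\neq0$. Projecting to $X$, we obtain a meromorphic map from the $(t,\tau)$-plane. It is given by the functions $\xi\circ f_{p(\tau)}(t)$, whose only common zero is the origin.

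Resolve this map by blowing up points. The exceptional curves form a tree of rational curves mapping to $F$. Its $H$-degree, counted with the multiplicities in the fiber $\{\tau=0\}$, is the order of the common zero of $\xi\circ f_p$. This order is $O\cdot f_p\geq1$. The tree meets the strict transform of $\{t=0\}$, which maps to $x$. So some non-contracted component has an image $C$ containing $x$, and $H\cdot C\leq O\cdot f_p$. Now \eqref{eq-final} is the desired estimate.\qedhere
\end{step}
\end{proof}

In this proof, the limit disc may move to any point of $F$. For (i) we have to keep it inside the log canonical locus. We do this by fixing its order of contact with the vertex and using many marked points.

\begin{proof}[Proof of Theorem \ref{thm-main} (i)]
Let $d=\theta m$ be large and put $j=\lfloor rd/(a+1)\rfloor$. Fix distinct nonzero complex numbers $c_1,\ldots,c_j$. We will find a rational curve $C$ with $x\in C\subset F$ and $H\cdot C\leq d/j$. This is enough, since $H\cdot C$ is an integer and $rd/j\to a+1$ as $d\to\infty$.
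\setcounter{step}{0}
\begin{step}
Let $\mathcal Q$ be the space of polynomial maps $\mathbb C\to\mathbb C^{M+1}$ of degree at most $d$. For a disc $h$ with $\xi\circ h=\sum_ih_it^i$ and for $\varepsilon\neq0$, we put
\[
q(h,\varepsilon)=\sum_{i\leq d}\varepsilon^{i-d}h_iz^i\in\mathcal Q.
\]
We call $(f,q)$ a \emph{limit pair} if the following conditions hold.
\begin{itemize}
\item[(1)] There are nonzero numbers $\varepsilon_k\to0$ and $\{\varepsilon_kc_i\}$-good discs $f_k\to f$ such that $q(f_k,\varepsilon_k)\to q$.
\item[(2)] The coefficient $q_d$ of $z^d$ in $q$ is nonzero, and $(X,\Delta)$ is log canonical near the point $[q_d]\in F\subset\mathbb P^M$.
\end{itemize}
Condition (1) implies that $f(0)=s$ and that $\xi\circ f\equiv q_dt^d$ modulo $t^{d+1}$. So $[q_d]$ is the value at $0$ of the disc in $X$ defined by $f$. By the Cauchy estimates, (1) also implies that
\begin{equation}\label{eq-rescale}
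\varepsilon_k^{-d}\,\xi\circ f_k(\varepsilon_kz)\longrightarrow q(z)
\end{equation}
uniformly on compact subsets of $\mathbb C$.

For the discs in Proposition \ref{prop-exist}, we have $q(f_\varepsilon,\varepsilon)=q_dz^d$ with a constant $q_d$ such that $[q_d]=x$. A diagonal sequence therefore gives a limit pair. Fix an admissible pair $(\pi,g)$ such that $g$ does not vanish identically on its disc. Among all limit pairs of any radius with $g\circ f\not\equiv0$, choose one, $(f,q^0)$, for which $\rho=\ord_0(g\circ f)$ is minimal. We shrink $\mathbb D$ and form $\mathcal M\subset P$ as before.
\end{step}
\begin{step}
Consider the set of triples
\[
\left(\varepsilon,\,p,\,q(f_p,\varepsilon)\right)\in\mathbb C\times P\times\mathcal Q
\]
such that $\varepsilon\neq0$, $p\in\mathcal M$, and $f_p$ is $\{\varepsilon c_i\}$-good. Its closure contains $(0,0,q^0)$. To see this, apply Lemma \ref{lem-patch} to the sequence $f_k$ in (1). The new discs are good. Since $g\in(\xi)$, Lemma \ref{lem-patch} (b) shows that they still satisfy \eqref{eq-rescale}.

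The closure is analytic by Remark \ref{rem-constr}. Let $\mathcal M_1$ be an irreducible component of its germ at $(0,0,q^0)$, and let $\mathcal M_2$ be an irreducible component of $\mathcal M_1\cap\{\varepsilon=0\}$. The dimension of $\mathcal M_2$ equals that of a general fiber of $\varepsilon$ on $\mathcal M_1$. So Lemma \ref{lem-count} (a) gives
\[
\dim\mathcal M_2\geq\dim P-\delta-ja.
\]

Condition (2) is open, so every point of $\mathcal M_2$ near $(0,0,q^0)$ gives a limit pair $(f_p,q)$. By the minimality of $\rho$, the function $g\circ f_p$ vanishes only at $0$. We have $O\cdot f_p=d$, and (2) shows that $A(E_i)\geq0$ for every $E_i$ met by $f_p$. By Lemma \ref{lem-count} (b), the general rank of $\mathcal M_2\to P$ is at most $\dim P-\delta-rd$. Hence some fiber of this map has dimension at least
\[
rd-ja\geq j.
\]
The coefficient $q_d$ is constant and nonzero on this fiber. So the fiber injects into the projective space $\mathbb P(\mathcal Q)$ of lines in $\mathcal Q$.
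\end{step}
\begin{step}
Consider the proper moduli space of genus zero stable maps to $\mathbb P^1\times\mathbb P^M$ of bidegree $(1,d)$. It has a morphism to $\mathbb P(\mathcal Q)$ (see \cite{givental} and \cite[Lemma 2.6]{lly}). This morphism sends a stable map to the tuple of polynomials which defines the map on the horizontal component, and which has at each $z\in\mathbb P^1$ a common zero of order equal to the degree of the vertical tree over $z$.

The stable maps whose images lie in $\mathbb P^1\times F$ and contain all the points $(c_i,x)$ form a closed subset. Let $\mathcal Z\subset\mathbb P(\mathcal Q)$ be its image, which is a projective algebraic set.

For $(0,p,q)\in\mathcal M_2$, we have $[q]\in\mathcal Z$. Indeed, approach this point along a holomorphic arc of triples given by good discs, and rescale the discs as in \eqref{eq-rescale}. Resolve the resulting meromorphic map at the common zeros of $q$, as in Step \ref{step-tree} of the proof of (ii). There is no common zero at $z=\infty$, since $q_d\neq0$. The special fiber gives a stable map of the required kind, because the sections $z=c_i$ map to $x$.

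Thus $\dim\mathcal Z\geq j$. On $\mathcal Z$, the vector $q(c_i)$ is zero or represents $x$, so $q(c_i)=0$ is a single linear equation there. These $j$ hyperplanes have a common point on $\mathcal Z$. A corresponding stable map has a vertical tree of positive degree over every $c_i$, and the image of each of these trees in $F$ contains $x$. Their total degree is at most $d$. So one of them contains a rational curve through $x$ of degree at most $d/j$.\qedhere
\end{step}
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-center}]
By Theorem \ref{thm-main} (ii), it suffices to show that $\mld_x\leq\mld_F+\dim G$ for a general point $x\in G$. This is clear if $G=X$. Otherwise, let $E$ be a divisor on a log resolution with center $G$ and $A(E)=\mld_F$. An irreducible component of the fiber of $E\to G$ over $x$ has codimension $\dim G+1$ in the resolution, and it lies in no other component of the crepant pull-back of $\Delta$. Blowing it up gives a divisor with center $x$ and log discrepancy $A(E)+\dim G$.
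\end{proof}

\section{Proof of Theorem \ref{thm-defect}}\label{sec6}

We use the following consequence of \cite[Corollary 8.2]{fujino}, which is established in the proof of \cite[Lemma 8.3]{fujino}. Let $\psi\colon Y\to Y'$ be a proper surjective morphism of normal varieties with fibers of dimension at most one and with $R^1\psi_*\mathcal O_Y=0$. Let $(Y,\Theta)$ be a normal pair and let $C$ be a contracted curve not contained in its non-lc locus. Then $C\simeq\mathbb P^1$ and
\begin{equation}\label{eq-subadj}
(K_Y+\Theta)|_C\sim_{\mathbb R}K_C+\Theta_C
\end{equation}
for an effective divisor $\Theta_C$. Its coefficient is at least one at every point where $C$ meets the non-lc locus or an lc center not containing $C$.

\begin{proof}[Proof of Theorem \ref{thm-defect}]
We may assume that $S$ is affine, $F$ is a fiber, and $(X,\Delta)$ is klt. The case $\dim X=1$ is immediate, so let $\dim X\geq2$. For $z\in Z$, take a divisor $E_z$ computing $\mld_z$ and put $d_z=1-\mld_z$. By \cite[Corollary 1.4.3]{bchm} we can extract exactly these divisors. Passing to the ample model of $-\sum E_z$ over $X$, we obtain a projective birational morphism $Y\to X$ with the following properties. It is an isomorphism outside $Z$, its fiber over $z$ is $E_z$, and $-E$ is $\mathbb Q$-Cartier and ample over $X$, where $E=\sum E_z$.

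The crepant pull-back $(Y,\Delta_Y)$ is klt, and $-(K_Y+\Delta_Y)$ is nef and big over $S$. So $\NE(Y/S)$ is rational polyhedral, and every extremal ray has a contraction $\psi$ with $R^1\psi_*\mathcal O_Y=0$. Some curve in $F$ meets $Z$. Hence we can choose a ray on which $E$ is positive.

No curve in $E$ is contracted by $\psi$, since $-E$ is ample on $E$. As $E$ is $\psi$-ample, the fibers of $\psi$ have dimension at most one. Let $C'$ be a contracted curve. It is isomorphic to $\mathbb P^1$, and it meets $E$ without being contained in it. So $C'$ is the normalization of a curve $C\subset F$ meeting $Z$, and $\nu^{-1}(z)=C'\cap E_z$.

For $0<u<1$, we put
\[
\Theta_u=\Delta_Y-\sum_zd_zE_z+\sum_{d_z\geq u}E_z\geq0.
\]
The non-lc locus of $(Y,\Theta_u)$ lies in $E$. By \eqref{eq-subadj},
\[
-(K_Y+\Theta_u)\cdot C'+\sum_{d_z\geq u}\#(C'\cap E_z)\leq2.
\]
Since $\int_0^1\Theta_u\,du=\Delta_Y$, integration over $u$ gives the theorem.
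\end{proof}

\section{Proof of Theorem \ref{thm-qlog}}\label{sec7}

Let $U$ be an open qlc stratum of $[X,\omega]$ and let $V\to\overline U$ be the normalization. By \cite[Theorems 1.9 and 4.6, Lemmas 4.8 and 4.20]{fujino}, this morphism is an isomorphism over $U$, and $[V,\omega|_V]$ is a quasi-log scheme whose non-qklt locus is $V\setminus U$. By \cite[Theorem 7.1]{fujino}, there is a projective resolution $\mu\colon V'\to V$ with
\begin{equation}\label{eq-cbf}
K_{V'}+B+M=\mu^*(\omega|_V).
\end{equation}
Here $M$ is potentially nef, $B$ has simple normal crossing support, $B^{<0}$ is $\mu$-exceptional, and $\mu(\Supp B^{\geq1})=V\setminus U$.

\begin{defn}\label{def-qlog}
Fix any presentation \eqref{eq-cbf} with these properties. For a divisor $E$ over $U$, we put $A(E)=a(E,V',B)+1$. The minimal log discrepancies and the mld centers of closed subsets of $U$ are then defined as in Definition \ref{def-mld}.
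\end{defn}

If $U$ is the klt locus of a normal pair, we can take $M=0$ and recover the usual notions.

\begin{proof}[Proof of Theorem \ref{thm-qlog}]
We shrink the target of $\varphi_R$ so that $V$ is quasi-projective, and we take an ample divisor $H$ on $V$. After further blow-ups, there is an effective $\mu$-exceptional divisor $D$ such that $\mu^*H-D$ is ample. We may assume that $B$, $D$, and the inverse images of the closed sets in question form a simple normal crossing divisor. These sets are $x$, the points of $Z$, and $F$ when $F\subsetneq U$.

Let $0<\eta\ll1$. As in \cite[Section 8]{fujino}, we can take a general effective $\mathbb R$-divisor
\[
G_\eta\sim_{\mathbb R}M+\eta(\mu^*H-D)
\]
with small coefficients. Then $\Delta_\eta=\mu_*(B+\eta D+G_\eta)$ is effective, its crepant pull-back is $B+\eta D+G_\eta$, and
\[
K_V+\Delta_\eta\sim_{\mathbb R}\omega|_V+\eta H.
\]
The pair $(V,\Delta_\eta)$ is klt on $U$, and $-(K_V+\Delta_\eta)$ is $\varphi_R$-ample. The minimal log discrepancies in question are computed by components of the fixed simple normal crossing divisor. So they converge to those of Definition \ref{def-qlog} as $\eta\to0$.

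Apply Theorems \ref{thm-main} and \ref{thm-defect} to $(V,\Delta_\eta)$. The resulting curves have bounded degrees, and hence finitely many numerical classes. In Theorem \ref{thm-defect}, the numbers of branches through the points of $Z$ are bounded as well. Letting $\eta\to0$, we obtain the inequalities in (i), (ii), and (iii). All these curves are contracted by $\varphi_R$, so they span $R$.

In (ii), the curve lies in $U$. Removing from its normalization a point not over $x$ gives the morphism $\mathbb A^1\to U$. The last assertion of (ii) follows as in the proof of Corollary \ref{cor-center}.
\end{proof}

\section{Examples}\label{sec8}

\begin{ex}\label{ex1}
Let $n\geq2$ and let $a$ be any real number with $0\leq a\leq n$. Take general hyperplanes $H_1,\ldots,H_N$ through a point $x\in\mathbb P^n$, with $N\gg0$, and put $\Delta=\frac{n-a}{N}\sum H_i$. The blow-up of $x$ is a log resolution. It shows that $(\mathbb P^n,\Delta)$ is log canonical with $\mld_x=a$. The smallest degree of a curve with respect to $-(K_{\mathbb P^n}+\Delta)$ is $1+a$. So Theorem \ref{thm-main} (i) is sharp for every such $a$.
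\end{ex}

\begin{ex}\label{ex2}
Let $X\to\mathbb A^n$ be the weighted blow-up with weights $(1,\ldots,1,m)$, where $n\geq3$ and $m\geq2$. The exceptional fiber is $F=\mathbb P(1,\ldots,1,m)$, and $K_X=(n+m-2)F$. The length of the extremal ray is $1+(n-2)/m$. The unique singular point $x$ is terminal, of type $\frac1m(1,\ldots,1,-1)$. We have
\[
\mld_x=1+\frac{n-2}{m},\qquad\mld_F=1.
\]
So equality holds in Theorem \ref{thm-main} (ii), whereas $\dim F+1=n$.
\end{ex}

\begin{ex}\label{ex3}
Let $X=\mathbb P(1,\ldots,1,m)$ have dimension $n\geq2$, with $m>n$, and let $z$ be its vertex. Then $\mld_z=n/m$, and the smallest anticanonical degree of a curve is $1+n/m$. So equality holds in Theorem \ref{thm-defect} with $Z=\{z\}$, and in Theorem \ref{thm-main} (i) with $x=z$.
\end{ex}

\begin{thebibliography}{BCHM}

\bibitem[BCHM]{bchm} C.~Birkar, P.~Cascini, C.~D.~Hacon, J.~McKernan, Existence of minimal models for varieties of log general type, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

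\bibitem[CT]{ct} J.-C.~Chen, H.-H.~Tseng, Rational curves on Campana orbifolds, arXiv:2611.15191.

\bibitem[D]{drinfeld} V.~Drinfeld, On the Grinberg--Kazhdan formal arc theorem, arXiv:math/0203263.

\bibitem[EMY]{emy} L.~Ein, M.~Musta\c t\u a, T.~Yasuda, Jet schemes, log discrepancies and inversion of adjunction, Invent. Math. \textbf{153} (2003), 519--535.

\bibitem[F]{fujino} O.~Fujino, Cone theorem and Mori hyperbolicity, arXiv:2102.11986.

\bibitem[FH]{fh} O.~Fujino, K.~Hashizume, Existence of log canonical modifications and its applications, Eur. J. Math. \textbf{9} (2023).

\bibitem[FJLR]{fjlr} O.~Fujino, E.~Jovinelly, B.~Lehmann, E.~Riedl, A characterization of projective space via lengths of extremal rays, arXiv:2602.22192.

\bibitem[G]{givental} A.~Givental, Equivariant Gromov--Witten invariants, Internat. Math. Res. Notices (1996), no.~13, 613--663.

\bibitem[JLR]{jlr} E.~Jovinelly, B.~Lehmann, E.~Riedl, Optimal bounds in Bend-and-Break, arXiv:2509.08065.

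\bibitem[K1]{kollar-seifert} J.~Koll\'ar, Seifert $G_m$-bundles, arXiv:math/0404386.

\bibitem[K2]{kollar-sing} J.~Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Tracts in Mathematics \textbf{200}, Cambridge University Press, 2013.

\bibitem[LZ]{lz} C.~Li, Z.~Zhou, Minimal log discrepancy and orbifold curves, preprint (2025).

\bibitem[LLY]{lly} B.~Lian, K.~Liu, S.-T.~Yau, Mirror principle I, Asian J. Math. \textbf{1} (1997), 729--763.

\bibitem[Mc]{mclean} M.~McLean, Reeb orbits and the minimal discrepancy of an isolated singularity, Invent. Math. \textbf{204} (2016), 505--594.

\bibitem[Mo]{mori} S.~Mori, Projective manifolds with ample tangent bundles, Ann. of Math. (2) \textbf{110} (1979), 593--606.

\bibitem[S]{shokurov} V.~V.~Shokurov, Letters of a bi-rationalist IV: Geometry of log flips, in \emph{Algebraic geometry}, de Gruyter, Berlin, 2002, 313--328.

\bibitem[X]{xu} Z.~Xu, Free rational curves on singular Fano varieties, arXiv:2611.30137.

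\end{thebibliography}

\end{document}
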